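\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}

\title[Regular Crossings and the Joint Spectral Flow]{Regular Crossings and the Index Theorem for the Joint Spectral Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Index theory, joint spectral flow, transversality, Witten deformation.}
\subjclass[2010]{Primary 19K56; Secondary 58J20, 58J30.}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cond}[equation]{Condition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\newtheorem*{introprp}{Proposition \ref{prp:generic}}
\theoremstyle{remark}
\newtheorem{exmp}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
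\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\jsf}{jsf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
We give an elementary proof of Kubota's index theorem for the joint spectral flow, including the case twisted by a vector bundle. After a generic scalar shift, the joint spectrum meets zero only in finitely many smooth transversal sheets. Both sides of the formula count these sheets with sign and multiplicity. The proof uses neither $K$-theory nor any other index theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we prove the index theorem for the joint spectral flow by counting eigenvalue crossings. The spectral flow of Atiyah-Patodi-Singer~\cite{APS} computes the index of $d/dx+D(x)$ for a loop $D(x)$ of self-adjoint elliptic operators. Kubota~\cite{Kubota} extended it to $n$-parameter families of commuting $n$-tuples. Their joint spectra form a family of configurations in $\R^n$, which has a cohomology class of degree $n$ by the Dold-Thom theorem. The joint spectral flow is the value of this class on the parameter manifold. The main theorem of \cite{Kubota} is the following.

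\begin{introthm}[Kubota~\cite{Kubota}]
Let $V$ be an oriented vector bundle of rank $n$ over a closed oriented $n$-manifold $B$, with a $Spin^c$ structure on $TB\oplus V$. Let $\pi:M\to B$ be a fiber bundle with closed fibers and $E$ a hermitian vector bundle on $M$. Every family $\{D_v(x)\}$ of fiberwise first order pseudodifferential operators on $E$ obeying Condition \ref{cond} satisfies
\[
\ind_0(\pi^*\slashed{\mathfrak D}^V_B+D_f)=\jsf\{D(x)\},
\]
where $D_f=\sum_j c(v_j)D_{v_j}$ is the associated fiberwise Dirac operator.
\end{introthm}

This contains the untwisted and the twisted theorem of \cite[Sections 3.1 and 3.3]{Kubota}. In the latter each of $B$, $V$ and $M$ is assumed to be $Spin^c$.

The proof in \cite{Kubota} writes the index as a Kasparov product by Kucerovsky's criterion~\cite{Kucerovsky} and evaluates the product by the Atiyah-Singer formula. It then reaches the joint spectrum through Segal's model of connective $K$-theory~\cite{Segal} and the Chern-Dold character. The twisted case needs in addition a Callias type theorem on an open manifold. Kaad-Lesch~\cite{KL13} and van den Dungen~\cite{vdD19,vdD24} have general forms of the first of these steps, but we know of no other proof of the whole theorem for $n\ge2$.

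We replace all of these steps by a general position statement and one comparison with the harmonic oscillator. The general position statement is the new ingredient.

\begin{introprp}
There is a smooth section $a$ of $V$ such that every crossing of the family $D-a$ is regular.
\end{introprp}

Here regular means that the joint spectrum, at a point where it meets the zero section of $V$, is locally a single smooth graph transversal to that section. A general perturbation would destroy commutativity, whereas a scalar shift preserves it. A shift cannot split a multiple eigenvalue, but it is enough to avoid the places where eigenvalues separate. We achieve this by applying the theorems of Sard and Baire to the barycenters of clusters of eigenvalues. At a regular crossing the eigenvalue itself is a coordinate system on $B$, and in these coordinates $D_f$ acts on the eigenspace exactly as the potential of the harmonic oscillator.

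Several ideas come from earlier work. For $n=1$, Robbin-Salamon~\cite{RS} use a generic scalar shift to obtain nondegenerate crossings in their treatment of the index formula. The smoothness of the mean of a cluster of eigenvalues is classical~\cite[Chapter II]{Kato}, and singling out the set where a whole cluster coincides is a familiar device for multiple-valued functions~\cite{DS}. Kubota~\cite[Section 4.1]{Kubota} already computes the joint spectral flow by counting in examples whose crossings are transversal. The deformation is that of Witten~\cite{Witten}, in the fiberwise form of Fujita-Furuta-Yoshida~\cite{FFY}. Our comparison of small eigenspaces is a variant of the method of Bismut-Lebeau explained in \cite{Zhang}; see also \cite{PR} for potentials of finite rank. The estimate in Lemma \ref{lem:est} is of the kind in \cite[Section 3.1]{Kubota} and \cite[Section 7]{KL12}, and self-adjointness is obtained by Nelson's commutator argument (see \cite{FL}). We prove all of these steps in the form needed.

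In Section \ref{sec:2} we put the joint spectrum in general position. In Section \ref{sec:3} we show that the joint spectral flow and the index are both equal to the signed number of crossings.

\medskip
\noindent{\bf Conventions.}
Manifolds, bundles and families of operators are smooth, and $n\ge1$. Sobolev spaces are denoted by $H^s$. For an odd operator $Q$, the Fredholm index of its part from even to odd sections is $\ind_0Q$. We take for granted basic elliptic theory on closed manifolds, the theorems of Sard and Baire, and the spectral decomposition of the harmonic oscillator. The Dold-Thom theorem enters only through the definition of the joint spectral flow.

\section{Generic picture of the joint spectrum}\label{sec:2}
In this section we describe the joint spectrum locally and then move it into general position.

Let $B$ be a closed oriented $n$-manifold and $V\to B$ an oriented Euclidean vector bundle of rank $n$. Let $\pi:M\to B$ be a fiber bundle whose fibers $M_x$ are closed and carry a smooth family of positive densities, and let $E\to M$ be a hermitian vector bundle. We consider first order pseudodifferential operators $D_v(x)$ on $E|_{M_x}$, for $x\in B$ and $v\in V_x$, subject to the hypotheses of \cite[Section 3.3]{Kubota}.

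\begin{cond}\label{cond}
The operators $D_v(x)$ are formally self-adjoint and linear in $v$, and for fixed $x$ they commute. For an orthonormal basis $v_1,\dots,v_n$ of $V_x$, the operator $\sum_jD_{v_j}(x)^2$ is elliptic.
\end{cond}

Local trivializations of $V$ will always come from oriented orthonormal frames $v_1,\dots,v_n$, and we put $D_j:=D_{v_j}$. The eigenspaces of $\sum_j D_j(x)^2$ are finite dimensional, consist of smooth sections, and are preserved by each $D_j(x)$. Hence $L^2(M_x,E)$ is the orthogonal sum of the joint eigenspaces
\[
\cH(x,\lambda):=\{u\mid D_v(x)u=\ip{v,\lambda}u\text{ for all }v\in V_x\},\qquad\lambda\in V_x,
\]
and only finitely many of them are nonzero for $\lambda$ in a bounded set. We write $m(x,\lambda):=\dim\cH(x,\lambda)$ and call $\Sigma:=\{m>0\}\subset V$ the \emph{joint spectrum}.

For a section $a$ of $V$, let $D-a$ be the family $D_v(x)-\ip{v,a(x)}$. It satisfies Condition \ref{cond}, and its joint spectrum is the translate of $\Sigma$ by $-a$.

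\begin{defn}
A point $p\in B$ is a \emph{crossing} of $D$ if $k_p:=m(p,0)$ is positive. It is \emph{regular} if, in a neighborhood of $(p,0)$ in $V$, the set $\Sigma$ is the graph of a smooth local section $y$ with a nondegenerate zero at $p$. In that case $\sgn(p)$ denotes the sign of $\det(dy_p:T_pB\to V_p)$.
\end{defn}

\begin{lem}\label{lem:box}
Let $(x_0,\lambda_0)\in V$ and $k:=m(x_0,\lambda_0)\ge0$, and trivialize $V$ near $x_0$. For every sufficiently small open ball $W$ centered at $\lambda_0$ there is an open neighborhood $U$ of $x_0$ over which the spaces $\bigoplus_{\lambda\in W}\cH(x,\lambda)$ have dimension $k$ and admit orthonormal bases $\phi_1(x),\dots,\phi_k(x)$ with $\phi_l\in C^\infty(\pi^{-1}(U),E)$.
\end{lem}

We call such a set $U\times W\subset V$ a \emph{box of rank $k$}. The case $k=0$ shows that $\Sigma$ is closed.

\begin{proof}
Trivialize $M$ and $E$ over a neighborhood of $x_0$. The elliptic operator $L(x):=\sum_j(D_j(x)-\lambda_{0,j})^2$ acts on $\cH(x,\lambda)$ by $|\lambda-\lambda_0|^2$. Let the radius $r$ of $W$ be so small that $L(x_0)$ has no eigenvalue in $(0,r^2]$. For $|z|=r^2$ and $x$ in a connected neighborhood $U$ of $x_0$, the operator $z-L(x):H^2\to L^2$ is invertible. By elliptic regularity it is invertible from $H^{s+2}$ to $H^s$ for all $s\ge0$. So the projection
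\[
\Pi(x)=\frac1{2\pi i}\oint_{|z|=r^2}(z-L(x))^{-1}dz
\]
onto $\bigoplus_{\lambda\in W}\cH(x,\lambda)$ is smooth in $x$ as an operator on every $H^s$. In particular its rank is constant. Apply $\Pi(x)$ to a basis of $\cH(x_0,\lambda_0)$, shrink $U$, and orthonormalize.
\end{proof}

\begin{prp}\label{prp:generic}
There is a smooth section $a$ of $V$ such that every crossing of the family $D-a$ is regular.
\end{prp}

\begin{proof}
Fix a finite dimensional space $A$ of smooth sections of $V$ whose values span every fiber.

Consider first a single box $U\times W$ of rank $k\ge1$. The barycenter
\[
b(x):=\frac1k\sum_{\lambda\in W}m(x,\lambda)\,\lambda
\]
is smooth on $U$, because its components are $b_j=\frac1k\sum_l\ip{D_j\phi_l,\phi_l}$. Let $F\subset U$ be the set of $x$ for which $W$ contains only one joint eigenvalue, necessarily $b(x)$. It is defined by the equations $D_j\phi_l=b_j\phi_l$. So $F$ is closed in $U$, and its boundary $\partial F$ in $U$ is nowhere dense.

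The set
\[
Y:=\{(x,a)\in U\times A\mid a(x)=b(x)\}
\]
is an affine bundle over $U$ with $\dim Y=\dim A$. The kernel of the differential of the projection $q:Y\to A$ at $(x,a)$ is $\ker d(b-a)_x$. Call $a\in A$ \emph{bad} for the box if it is a critical value of $q$ or belongs to $q(Y|_{\partial F})$.

The bad elements form a meager set. Indeed, by Sard's theorem the critical values form a countable union of compact null sets. The noncritical part of $Y$ is covered by countably many open sets which $q$ maps diffeomorphically onto open subsets of $A$, and $Y|_{\partial F}$ is nowhere dense in each of them.

Now for each $k\ge1$ cover the set $\{m=k\}$ by countably many boxes of rank $k$. By Baire's theorem some $a\in A$ is bad for none of these boxes. Let $p$ be a crossing of $D-a$ and $k:=m(p,a(p))$. Then $(p,a(p))$ lies in one of the chosen boxes of rank $k$. The eigenvalue $a(p)$ exhausts the rank of this box, so $p\in F$ and $a(p)=b(p)$. Since $a$ is not bad, $p$ is an interior point of $F$ and $d(b-a)_p$ is invertible. Thus near $(p,0)$ the joint spectrum of $D-a$ is the graph of $b-a$, and $p$ is regular.
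\end{proof}

The next lemma records the form in which regularity will be used.

\begin{lem}\label{lem:normal}
If all crossings of $D$ are regular, they are finite in number, and there are $\eps>0$ and neighborhoods $U_p$ of the crossings, with disjoint closures, such that the following hold.
\begin{enumerate}
\item In a trivialization of $V$, the section $y=(y_1,\dots,y_n)$ belonging to $p$ is a coordinate system near $\overline{U_p}$ which identifies $U_p$ with the ball $\{|y|<\eps\}$.
\item Over $U_p$ the spaces $\cH(x,y(x))$ have smooth orthonormal bases $\phi_{p,1},\dots,\phi_{p,k_p}$.
\item Every $(x,\lambda)\in\Sigma$ with $|\lambda|<\eps$ is of the form $(x,y(x))$ with $x$ in some $U_p$.
\end{enumerate}
\end{lem}

\begin{proof}
The set of crossings is closed and discrete, hence finite. Around the points $(p,0)$ take boxes of rank $k_p$ with disjoint bases, so small that in each of them $\Sigma$ is the graph of a coordinate system $y$. The part of $\Sigma$ outside these boxes is closed and misses the compact zero section. Hence $U_p:=\{|y|<\eps\}$ has the required properties for small $\eps$.
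\end{proof}

\section{The joint spectral flow and the index}\label{sec:3}
We now compute the two sides of the index formula in terms of the crossings.

\subsection{Definitions and a crossing formula}
We recall the definition from \cite[Sections 3.1 and 3.3]{Kubota}. Let $P(\R^n)$ be the topological monoid of locally finite sums $\sum k_\lambda[\lambda]$ of points of $\R^n$ with coefficients in $\Z_{\ge0}$. Its topology is defined by the functions $\sum k_\lambda f(\lambda)$ for $f\in C_c(\R^n)$, so that points may merge or disappear at infinity. This is the model of the infinite symmetric product of $S^n=\R^n\cup\{\infty\}$ denoted by $P(S^n,*)$ in \cite{Kubota}. By the Dold-Thom theorem~\cite{DT} it is a $K(\Z,n)$, and the map $\lambda\mapsto[\lambda]$, with $[\infty]:=0$, represents $1\in\pi_n(P(\R^n))=\Z$.

Let $P_V\to B$ be the bundle with fibers $P(V_x)$. As $V$ is oriented, the homotopy class of a section $\sigma$ of $P_V$ determines a class $[\sigma]\in H^n(B;\Z)$. To obtain it, one deforms $\sigma$ to $0$ on the $(n-1)$-skeleton and assigns to each $n$-cell the resulting element of $\pi_n(P(\R^n))$. In particular, if $\sigma$ vanishes outside finitely many coordinate balls with disjoint closures, then $\ip{[\sigma],[B]}$ is the sum of the integers which $\sigma$ defines on these balls.

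\begin{defn}[\cite{Kubota}]
The \emph{joint spectral flow} of $D$ is $\jsf\{D(x)\}:=\ip{[\sigma_D],[B]}$, where $\sigma_D(x):=\sum_\lambda m(x,\lambda)[\lambda]$.
\end{defn}

The section $\sigma_D$ is continuous by Lemma \ref{lem:box}.

\begin{prp}\label{prp:count}
The families $D$ and $D-a$ have the same joint spectral flow for every section $a$ of $V$. If all crossings of $D$ are regular, then
\[
\jsf\{D(x)\}=\sum_p\sgn(p)\,k_p.
\]
\end{prp}

\begin{proof}
The homotopy $\sigma_{D-sa}$, $0\le s\le1$, gives the first assertion. For the second, take $\eps$ from Lemma \ref{lem:normal} and move the points of $\sigma_D$ by the maps
\[
\theta_s(\lambda):=
\begin{cases}
\lambda/(1-s|\lambda|/\eps)&(s|\lambda|<\eps),\\
\infty&(s|\lambda|\ge\eps),
\end{cases}
\qquad 0\le s\le1.
\]
This deforms $\sigma_D$ to the section which is $k_p[\theta_1(y(x))]$ on each $U_p$ and $0$ elsewhere. The map $\theta_1\circ y:\overline{U_p}/\partial U_p\to S^n$ is a homeomorphism of degree $\sgn(p)$. Addition in a topological monoid induces addition on $\pi_n$, so the ball $U_p$ contributes $\sgn(p)k_p$.
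\end{proof}

\subsection{The index theorem}
Fix a Riemannian metric on $B$ and a $Spin^c$ structure on $TB\oplus V$. Its spinor bundle $S$ has rank $2^n$. It carries a skew-adjoint Clifford action $h$ of $T^*B$ and a self-adjoint Clifford action $c$ of $V$, with
\[
h(\xi)^2=-|\xi|^2,\qquad c(v)^2=|v|^2,\qquad h(\xi)c(v)=-c(v)h(\xi).
\]
It is graded by $\gamma:=c(v_1)h(e_1)\cdots c(v_n)h(e_n)$, where $(v_j)$ and $(e_j)$ are oriented orthonormal bases of $V_x$ and $T_x^*B$. This fixes the overall sign of the index. For $V=TB$ and $S=\bigwedge T^*B\otimes\mathbb C$ it is the grading by even and odd forms, as in \cite[Section 4.1]{Kubota}.

Choose a horizontal distribution on $M$ and a connection $\nabla$ on $\pi^*S\otimes E$ that preserves the grading. On sections of this bundle we define the odd operators
\[
D_b=\pi^*\slashed{\mathfrak D}^V_B:=\sum_ih(dx_i)\nabla_{\tilde\partial_i},\qquad D_f:=\sum_jc(v_j)\otimes D_{v_j},
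\]
where $\tilde\partial_i$ is the horizontal lift of the coordinate field $\partial/\partial x_i$ on $B$. Both are bounded from $H^1=H^1(M,\pi^*S\otimes E)$ to $L^2$. The measure on $M$ is the product of the fiber densities and the Riemannian measure of $B$.

\begin{thm}\label{thm:main}
Under Condition \ref{cond}, the operator $D_b+D_f:H^1\to L^2$ is Fredholm and
\[
\ind_0(D_b+D_f)=\jsf\{D(x)\}.
\]
\end{thm}

A bundle endomorphism is compact from $H^1$ to $L^2$, so adding an odd one does not affect the statement. Since $D_b^*-D_b$ is such an endomorphism, we replace $D_b$ by $\frac12(D_b+D_b^*)$ from now on. The sum $D_b+D_f$ need not be a pseudodifferential operator on $M$, so we first check its basic properties directly.

\begin{lem}\label{lem:est}
For $t\ge1$ the operator $Q_t:=D_b+tD_f$ with domain $H^1$ is self-adjoint and has compact resolvent. There is a constant $C$, independent of $t$, such that
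\begin{equation}\label{eq:est}
\|Q_tu\|^2\ge\|D_bu\|^2+\frac{t^2}2\|D_fu\|^2-Ct\|u\|^2\qquad(u\in H^1).
\end{equation}
\end{lem}

\begin{proof}
Since $D_f^2=\sum_jD_j^2$ is fiberwise elliptic, every fiberwise first order operator $T$ satisfies
\begin{equation}\label{eq:fiber}
\|Tu\|\le C_T(\|D_fu\|+\|u\|).
\end{equation}
Let $X$ be a vector field on $M$ that projects to a vector field on $B$. Locally over $B$ we have $\nabla_X=\sum_if_i(x)\partial_{x_i}+X'$, where $X'$ is a fiberwise first order differential operator with scalar principal symbol. So
\[
[\nabla_X,D_f]=\sum_if_i\,(\partial_{x_i}D_f)+[X',D_f]
\]
is a fiberwise first order operator. As $h(dx_i)$ anticommutes with $D_f$, the same is true of $K:=D_bD_f+D_fD_b$. For smooth $u$ we have
\begin{gather*}
\|Q_tu\|^2=\|D_bu\|^2+t^2\|D_fu\|^2+t\ip{Ku,u},\\
t|\ip{Ku,u}|\le\frac{t^2}2\|D_fu\|^2+\Bigl(\frac{C_K^2}2+tC_K\Bigr)\|u\|^2.
\end{gather*}
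This proves \eqref{eq:est}.

The differential operator formed by $D_b$ together with the vertical part of $\nabla$ has injective symbol. Its elliptic estimate, \eqref{eq:fiber} and \eqref{eq:est} show that the graph norm of $Q_t$ is equivalent to the $H^1$-norm. Hence $Q_t$ is closed and symmetric.

Take finitely many projectable vector fields $X_\alpha$ that span $TM$, and put $\nabla_\alpha:=\nabla_{X_\alpha}$ and $N:=1+\sum_\alpha\nabla_\alpha^*\nabla_\alpha$. Then $N:H^2\to L^2$ is invertible and $\ip{w,Nw}^{1/2}$ is an $H^1$-norm. For smooth $w$, the symmetry of $Q_t$ gives
\[
\operatorname{Im}\ip{Q_tw,Nw}=\operatorname{Im}\sum_\alpha\ip{[\nabla_\alpha,Q_t]w,\nabla_\alpha w}.
\]
The commutators are bounded from $H^1$ to $L^2$, so $|\operatorname{Im}\ip{Q_tw,Nw}|\le C_t\ip{w,Nw}$ for all $w\in H^2$. If $\mu$ is real with $|\mu|>C_t$, it follows that $\ip{(Q_t+i\mu)w,Nw}\ne0$ for $w\neq0$. Thus no nonzero vector is orthogonal to the range of $Q_t+i\mu$, and $Q_t$ is self-adjoint. Its resolvent is compact by Rellich's lemma.
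\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:est}, the operators $Q_t:H^1\to L^2$ form a continuous path of Fredholm operators. So $\ind_0Q_t$ is independent of $t\ge1$.

\smallskip
\noindent\emph{Step 1: reductions.}
Replacing $D$ by $D-a$ changes $D_f$ by the endomorphism $-c(a)$. By Propositions \ref{prp:generic} and \ref{prp:count} we may therefore assume that all crossings are regular, and we have to show that
\begin{equation}\label{eq:goal}
\ind_0Q_t=\sum_p\sgn(p)\,k_p.
\end{equation}
We use the notation of Lemma \ref{lem:normal}.

We may also assume that the metric of $B$ is $\sum_jdy_j^2$ on every $U_p$. Indeed, any other metric on $T^*B$ has the form $|G\xi|$ for a positive definite $G\in\End(T^*B)$. For $G_s:=1-s+sG$, the map $h\circ G_s$ is a Clifford action on $S$ for the metric $|G_s\xi|$, with the same grading. Lemma \ref{lem:est} applies for each $s\in[0,1]$, so we obtain a continuous path of Fredholm operators and the index does not change.

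\smallskip
\noindent\emph{Step 2: the model operator.}
On $U_p$ put $c_j:=c(v_j)$, $h_j:=h(dy_j)$ and $\gamma_j:=c_jh_j$. The $\gamma_j$ are commuting self-adjoint involutions, and
\[
\gamma=\sgn(p)\,\gamma_1\cdots\gamma_n.
\]
Since $c_j$ anticommutes with $\gamma_j$ and commutes with the other $\gamma_i$, the $2^n$ joint eigenbundles of the $\gamma_j$ have equal rank, which must be one. Choose a unit section $\omega_p$ over $U_p$ fixed by all $\gamma_j$. In the orthonormal frame $\{c_{j_1}\cdots c_{j_r}\omega_p\}_{j_1<\dots<j_r}$ the matrices of $c_j$ and $h_j=c_j\gamma_j$ are constant. We use this frame to identify $S|_{U_p}$ with $U_p\times S_p$.

On the graded Hilbert space $\cK:=\bigoplus_pL^2(\R^n,S_p)^{\oplus k_p}$ consider
\[
H_t:=\sum_j(h_j\partial_{y_j}+tc_jy_j),\qquad H_t^2=\sum_j(-\partial_{y_j}^2+t^2y_j^2-t\gamma_j).
\]
The operator $-\partial_y^2+t^2y^2$ on $\R$ is diagonalized by Hermite functions, with simple eigenvalues $t,3t,5t,\dots$. Hence $H_t$ is essentially self-adjoint on Schwartz functions, and the spectrum of $H_t^2$ lies in $2t\Z_{\ge0}$. In each summand $L^2(\R^n,S_p)$ the kernel is spanned by $e^{-t|y|^2/2}\omega_p$, on which $\gamma=\sgn(p)$. So the graded dimension of $\ker H_t$ is the right hand side of \eqref{eq:goal}. Moreover $\||y|f\|^2=\frac n{2t}\|f\|^2$ for $f\in\ker H_t$.

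\smallskip
\noindent\emph{Step 3: comparison.}
Choose a smooth $\chi:\R^n\to[0,1]$ with support in $\{|y|<\eps\}$ and equal to $1$ on $\{|y|\le\eps/2\}$. Define an even bounded operator $J:\cK\to L^2$ by
\[
Jf:=\sum_{p,l}\chi(y)f_{p,l}(y)\otimes\phi_{p,l}.
\]
Since $1-\chi^2\le4\eps^{-2}|y|^2$, we have
\begin{equation}\label{eq:iso}
\begin{aligned}
\|f\|^2-\|Jf\|^2&\le4\eps^{-2}\||y|f\|^2,\\
\|u\|^2-\|J^*u\|^2&\le4\eps^{-2}\|D_fu\|^2.
\end{aligned}
\end{equation}
The first line holds because $J^*J=\chi^2$. For the second, note that $D_f^2$ acts on $S_x\otimes\cH(x,\lambda)$ by $|\lambda|^2$. The operator $JJ^*$ acts there by $\chi(\lambda)^2$ if $x\in U_p$ and $\lambda=y(x)$. In all other cases it acts by $0$, and $|\lambda|\ge\eps$ by Lemma \ref{lem:normal} (3).

Because $D_j\phi_{p,l}=y_j\phi_{p,l}$, we have $D_fJ=J\sum_jc_jy_j$ exactly. By the Leibniz rule, $R:=D_bJ-J\sum_jh_j\partial_{y_j}$ does not differentiate $f$ and has smooth compactly supported coefficients. So $R$ is bounded and independent of $t$, and
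\begin{equation}\label{eq:int}
Q_tJ=JH_t+R,\qquad H_tJ^*=J^*Q_t-R^*.
\end{equation}
The first identity holds on Schwartz functions. Taking adjoints shows that $J^*$ maps $H^1$ into the domain of $H_t$, and gives the second identity on $H^1$.

Put $\Lambda:=\|R\|+1$, and let $\cE_t$ be the spectral subspace of $Q_t$ for the interval $[-\Lambda,\Lambda]$. It is graded and finite dimensional. Its graded dimension is $\ind_0Q_t$, because $Q_t$ is an odd automorphism of $\cE_t\ominus\ker Q_t$. We claim that for large $t$ the two even maps
\[
\ker H_t\longrightarrow\cE_t,\qquad\cE_t\longrightarrow\ker H_t,
\]
given by $J$ and $J^*$ followed by orthogonal projection, are injective.

Suppose that $f\in\ker H_t$ is a unit vector with $Jf\perp\cE_t$. By \eqref{eq:iso} and \eqref{eq:int},
\[
\Lambda^2\Bigl(1-\frac{2n}{\eps^2t}\Bigr)\le\Lambda^2\|Jf\|^2\le\|Q_tJf\|^2\le\|R\|^2,
\]
which is false for large $t$.

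Suppose that $u\in\cE_t$ is a unit vector with $J^*u\perp\ker H_t$. By \eqref{eq:est} we have $\|D_fu\|^2\le2(\Lambda^2+Ct)/t^2$. So \eqref{eq:iso} gives $\|J^*u\|^2\ge1/2$ once $t$ exceeds a bound independent of $u$. The spectral gap of $H_t$ and \eqref{eq:int} then yield
\[
t\le2t\|J^*u\|^2\le\|H_tJ^*u\|^2\le(\Lambda+\|R\|)^2,
\]
which is again false for large $t$.

This proves the claim. Hence $\cE_t$ and $\ker H_t$ have the same graded dimension for large $t$, and \eqref{eq:goal} follows.
\end{proof}

\begin{exmp}[the circle]
Let $B=S^1$ and let $V$ be trivial. In the frame $\omega,c_1\omega$ with $\gamma\omega=\omega$, the part of $D_b+D_f$ from even to odd sections is $d/dx+D(x)$ for a product bundle. At a regular crossing an eigenvalue of multiplicity $k_p$ passes through zero, upwards if $\sgn(p)=1$ and downwards otherwise. So \eqref{eq:goal} is the classical equality of the index and the spectral flow.
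\end{exmp}

{\small
\begin{thebibliography}{FFY10}

\bibitem[APS76]{APS}
M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. III}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem[DS11]{DS}
C.~De~Lellis and E.~Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. \textbf{211} (2011), no.~991.

\bibitem[DT58]{DT}
A.~Dold and R.~Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. (2) \textbf{67} (1958), 239--281.

\bibitem[Dun19]{vdD19}
K.~van den Dungen, \emph{The index of generalised Dirac-Schr\"odinger operators}, J. Spectr. Theory \textbf{9} (2019); arXiv:1710.09206.

\bibitem[Dun24]{vdD24}
K.~van den Dungen, \emph{Dirac-Schr\"odinger operators, index theory, and spectral flow}, arXiv:2407.02993.

\bibitem[FL74]{FL}
W.~G. Faris and R.~B. Lavine, \emph{Commutators and self-adjointness of Hamiltonian operators}, Comm. Math. Phys. \textbf{35} (1974), 39--48.

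\bibitem[FFY10]{FFY}
H.~Fujita, M.~Furuta and T.~Yoshida, \emph{Torus fibrations and localization of index I}, J. Math. Sci. Univ. Tokyo \textbf{17} (2010), 1--26; arXiv:0804.3258.

\bibitem[KL12]{KL12}
J.~Kaad and M.~Lesch, \emph{A local global principle for regular operators in Hilbert $C^*$-modules}, J. Funct. Anal. \textbf{262} (2012), 4540--4569.

\bibitem[KL13]{KL13}
J.~Kaad and M.~Lesch, \emph{Spectral flow and the unbounded Kasparov product}, Adv. Math. \textbf{248} (2013), 495--530.

\bibitem[Kat76]{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[Kub16]{Kubota}
Y.~Kubota, \emph{The joint spectral flow and localization of the indices of elliptic operators}, Ann. K-Theory \textbf{1} (2016), 43--83; arXiv:1410.5569. Section numbers refer to the arXiv version.

\bibitem[Kuc97]{Kucerovsky}
D.~Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory \textbf{11} (1997), 17--34.

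\bibitem[PR06]{PR}
I.~Prokhorenkov and K.~Richardson, \emph{Perturbations of Dirac operators}, J. Geom. Phys. \textbf{57} (2006); arXiv:math/0307251.

\bibitem[RS95]{RS}
J.~Robbin and D.~Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. \textbf{27} (1995), 1--33.

\bibitem[Seg77]{Segal}
G.~Segal, \emph{$K$-homology theory and algebraic $K$-theory}, in: $K$-theory and operator algebras, Lecture Notes in Math. \textbf{575}, Springer, 1977, 113--127.

\bibitem[Wit82]{Witten}
E.~Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\bibitem[Zha01]{Zhang}
W.~Zhang, \emph{Lectures on Chern-Weil theory and Witten deformations}, Nankai Tracts in Mathematics \textbf{4}, World Scientific, 2001.

\end{thebibliography}
}
\end{document}
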